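\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{them}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{numex}[prop]{Example}
\newtheorem*{rmk}{Remark}

\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\cc}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\fF}{\mathcal F}
\newcommand{\hA}{\widehat A}
\newcommand{\hCH}{\widehat{\mathrm{CH}}}
\newcommand{\hc}{\widehat c}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\hctop}{\widehat c_{\mathrm{top}}}
\newcommand{\hdeg}{\mathop{\widehat{\mathrm{deg}}}}
\newcommand{\Ob}{\mathrm{Ob}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\hgt}{ht}

\title{The Arithmetic Virtual Fundamental Class}
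\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct virtual fundamental classes in Arakelov geometry. The only archimedean datum needed is a hermitian metric on the obstruction sheaf. We determine how the resulting virtual heights vary in one-parameter families.
\end{abstract}

\tableofcontents

\section{Introduction}

When an enumerative problem defined over the integers has finitely many solutions, one can ask for their total height as well as for their number. Often, however, the solutions form a scheme $X$ which is singular and too large. The first question to be settled in this situation was the one about the number: it is replaced by the degree of the virtual fundamental class of Li and Tian \cite{LT} and of Behrend and Fantechi \cite{BF}. To make sense of the height one needs a lift of this class to an arithmetic Chow group in the sense of Gillet and Soul\'e \cite{GS1}. To our knowledge no such lift has been constructed for a general perfect obstruction theory.

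The difficulty lies in the choices. The virtual class is obtained by intersecting a cone with the zero section of a vector bundle $F$, and this bundle is not part of the moduli problem. What the moduli problem provides is a quotient of $F$, the obstruction sheaf, whose rank jumps. In ordinary intersection theory the choice of $F$ drops out, because top Chern classes are multiplicative in exact sequences. Arithmetic top Chern classes are not multiplicative, even for the induced metrics. So one would expect the answer to depend on $F$ and on all of its metric.

We show that it does not. Let $X$ be a quasi-projective scheme over $\zz$, with arbitrary singularities and not necessarily flat. To a perfect obstruction theory $E$ for $X$ and a hermitian metric $h$ on its obstruction sheaf we associate a class
\[[X,E,h]\in\hA_{1+\rk E}(X)\]
which lifts the virtual fundamental class and depends on nothing else. If $X$ is projective, this class has a height with respect to any hermitian line bundle. Its curvature is a canonical closed current on $X(\cc)$ representing the virtual class, so we also get a Chern--Weil theory for virtual classes.

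There are two ingredients. The first is analytic. A certain fibre integral of Chern forms can be computed exactly, and as a consequence the Bott--Chern form measuring the failure of multiplicativity integrates to zero. The second is geometric. Each component of the cone comes, after a modification of its support, from a cone in a vector bundle whose metric is determined by $h$.

The paper is organized as follows. In Section~\ref{sec:cycles} we fix a version of arithmetic Chow groups for singular schemes. In Section~\ref{sec:zero} we compute the fibre integral and use it to intersect conic cycles with the zero section of a hermitian vector bundle. In Section~\ref{sec:sheaves} we replace the vector bundle by a coherent sheaf and prove the independence statement, Theorem~\ref{main}. The class $[X,E,h]$ is defined in Section~\ref{sec:virtual}.

Section~\ref{sec:examples} contains examples. For the zero scheme of a section of a vector bundle, our class differs from the arithmetic Euler class by an explicit current. For a symmetric obstruction theory, its curvature is a sum of Gauss--Bonnet measures which depends only on $X$ and the metric.

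In Section~\ref{sec:families} we consider a family over a curve and ask what becomes of deformation invariance. The answer is Theorem~\ref{variation}. Up to a bounded function, the virtual height of the fibres is a Weil height for a divisor class computed from the virtual class of the family, corrected by archimedean proximity functions of finitely many points. We also show that this correction is unavoidable.

We work with schemes and with rational coefficients. Stacks, and hence stable maps, are not treated.

The closest earlier work concerns schemes given as zero loci in an ambient space. For a transversal section, the relation with the arithmetic Euler class is due to Bismut, Gillet and Soul\'e \cite{BGS}. For an arbitrary holomorphic section, the corresponding identity of currents is due to Andersson \cite{An}; related constructions are in \cite{AL} and \cite{SK}. For special cycles on Shimura varieties there are the Green forms of Garcia and Sankaran \cite{GaS} and the derived cycles of Howard and Madapusi \cite{HM}. Our fibre integral is a projective form of the Gaussian integration of Mathai and Quillen \cite{MQ}, and is akin to the pointwise Gysin formulas of Mourougane \cite{Mou} and of Diverio and Fagioli \cite{DF}. The description of the obstruction cone by locally free covers is taken from Behrend \cite{Be}, and the device of treating its components on separate modifications appears in the work of Chang and Li \cite{CL}.

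\subsection{Notations and Conventions}

An {\em arithmetic scheme} is a quasi-projective scheme over $\zz$. An integral one is {\em horizontal} if it is flat over $\zz$, and {\em vertical} otherwise. Dimension means Krull dimension. All cycles have rational coefficients, and $A_k(X)$ denotes the rational Chow group. We use the results of \cite{Ful} over $\zz$, as permitted by [ibid.], Section~20.1. The degree of a surjective morphism of integral schemes is zero if the morphism is not generically finite.

We consider $X(\cc)$ as a reduced analytic space. A form or a metric on it is smooth if it extends smoothly to a local embedding into a manifold. Metrics are smooth and invariant under complex conjugation. {\em Subbundles and quotients of a hermitian vector bundle always carry the induced metrics.} We write $\pp(F)$ for the bundle of lines in $F$ and $\ell$ for its tautological subbundle.

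\section{Arithmetic Cycles}\label{sec:cycles}

\subsection{Arithmetic Chow Groups}

Let $X$ be an arithmetic scheme. An {\em arithmetic $k$-cycle} is a pair $(Z,g)$, where $Z$ is a $k$-cycle on $X$ and $g$ is a real current of bidimension $(k,k)$ on $X(\cc)$ on which complex conjugation acts by $(-1)^k$. We do not require $g$ to be a Green current. The group $\hA_k(X)$ is the quotient of the space of these pairs by the $\qq$-span of the pairs $(0,\partial u+\bar\partial v)$ and
\[(\dv f,\,-\log|f|^2\delta_W),\]
where $f$ is a non-zero rational function on an integral closed subscheme $W$ of dimension $k+1$. We write $[Z]$ for the class of $(Z,0)$ and $a(g)$ for that of $(0,g)$. Forgetting $g$ gives a map $\hA_k(X)\to A_k(X)$. The {\em curvature} of $(Z,g)$ is the closed current $\omega(Z,g)=dd^cg+\delta_Z$.

These groups are covariant for projective morphisms. A hermitian line bundle $L$ acts by
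\[\hc_1(L)\cap(V,g)=(\dv s,\,-\log\|s\|^2\delta_V+c_1(L)\wedge g),\]
where $V$ is integral and $s$ is a non-zero rational section of $L|V$. This action satisfies the projection formula. For generically smooth schemes these facts are in \cite{Mo1}, Section~1; see also \cite{GS3}, Section~2. The general case follows by pushing forward from generically smooth models of the subschemes involved.

If $X$ is projective, there is a degree map $\hdeg:\hA_0(X)\to\mathbb R$. It sends a closed point $x$ to $\log\#k(x)$ and $a(g)$ to $\frac12g(1)$.

\subsection{Characteristic Classes}

Let $V$ be regular and horizontal. The ring $\hCH^*(V)_\qq$ of Gillet and Soul\'e maps to $\hA_*(V)$, compatibly with the action of $\hc_1$ and with smooth projective push-forward. Hermitian vector bundles have Chern classes in this ring \cite{GS2}. For an exact sequence $0\to S\to F\to Q\to0$ we have
\begin{equation}\label{whitney}
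\hctop(F)=\hctop(S)\,\hctop(Q)-a(\widetilde c),
\end{equation}
where $\widetilde c$ is the Bott--Chern class of the sequence. Call a class {\em elementary} if it is the sum of a polynomial in first Chern classes of hermitian line bundles and a class $a(\eta)$ with $\eta$ smooth. The Chern classes of a bundle admitting a complete flag of subbundles are elementary.

Now let $V$ be any integral arithmetic scheme, and let $\alpha$ be a polynomial in the arithmetic Chern classes of some hermitian vector bundles on $V$. If $V$ is vertical, we define $\alpha\cap[V]$ by means of ordinary Chern classes. If $V$ is horizontal, we choose a projective alteration $\nu:V'\to V$ with $V'$ regular (\cite{dJ}, Theorem~8.2) and set
\[\alpha\cap[V]=\frac1{\deg\nu}\,\nu_*(\nu^*\alpha)\in\hA_*(V).\]
We extend the notation to cycles by linearity.

\begin{lem}\label{cap}
The class $\alpha\cap[V]$ does not depend on $\nu$. Moreover,
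\begin{enumerate}
\item for a projective surjective morphism $f:V'\to V$ of integral schemes we have $f_*(f^*\alpha\cap[V'])=\deg(f)\,\alpha\cap[V]$;
\item for a non-zero rational section $s$ of a hermitian line bundle $L$ on $V$ we have
\[\hc_1(L)\alpha\cap[V]=\alpha\cap[\dv s]+a\bigl(-\log\|s\|^2\,\omega(\alpha)\wedge\delta_V\bigr),\]
where $\omega(\alpha)$ is the Chern--Weil form of $\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
Only the horizontal case needs an argument. Any two alterations are dominated by a third, so for the independence and for (1) it is enough to prove that $f_*f^*\alpha=\deg(f)\alpha$ when $V$ and $V'$ are regular. For elementary classes this follows from the projection formula for $\hc_1$ and from $f_*\delta_{V'}=\deg(f)\delta_V$.

In general, let $q:P\to V$ be the product of the flag bundles of the vector bundles involved. Choose a homogeneous polynomial $\xi$ in first Chern classes on $P$ with $q_*\xi=1$. Then $\alpha=q_*(\xi\,q^*\alpha)$, the same holds after base change to $V'$, and $\xi\,q^*\alpha$ is elementary. So we may apply the elementary case to $P\times_VV'\to P$.

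By (1) we may check (2) on a regular alteration on which all the bundles have complete flags. There $\alpha$ is elementary. For a product of first Chern classes the claim follows from the definition of their action. For $a(\eta)$ it follows from the Poincar\'e--Lelong formula.
\end{proof}

\section{Intersecting with the Zero Section}\label{sec:zero}

\subsection{A Fibre Integral}

\begin{lem}\label{forms}
Let $F$ be a hermitian holomorphic vector bundle on a complex manifold $V$, let $S\subset F$ be a subbundle of rank $s\geq1$, and let $p:\pp(S)\to V$ be the projection. Then
\[p_*\ctop(p^*F/\ell)=\ctop(F/S)\]
as differential forms on $V$.
\end{lem}
\begin{proof}
Recall that if $T\subset F$ is a subbundle with second fundamental form $B$, then in orthonormal frames the curvature of $F/T$ is
\begin{equation}\label{curv}
(\Theta_{F/T})_{ac}=(\Theta_F)_{ac}+\sum_iB_{ai}\wedge\overline{B_{ci}}.
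\end{equation}
Here $a$ and $c$ index a frame of $T^\perp$ and $i$ indexes a frame of $T$.

Fix $x\in V$. Choose a holomorphic frame of $S$ which is orthonormal at $x$ and in which the connection matrix of $S$ vanishes at $x$. Near $x$, this identifies $\pp(S)$ with $V\times\pp^{s-1}$. Let $A$ be the second fundamental form of $S$, and let $v\in S_x$ be a unit vector. At the point $(x,[v])$ we have
\[\ell^\perp=(S_x\cap v^\perp)\oplus S_x^\perp.\]
The second fundamental form of $\ell$ sends $v$ to $(\theta,Av)$, where $\theta=(\theta_1,\ldots,\theta_{s-1})$ is the second fundamental form of the tautological line bundle of $\pp^{s-1}$.

Introduce variables $\chi_a$, $\bar\chi_a$, indexed by an orthonormal basis of $\ell^\perp$ adapted to this decomposition, which anticommute with each other and with forms of odd degree. The determinant of a matrix $(M_{ac})$ of 2-forms is the coefficient of $\prod_a\bar\chi_a\chi_a$ in $\exp\sum\bar\chi_aM_{ac}\chi_c$. Set
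\[y=\sum_a\bar\chi_a\theta_a,\quad y'=\sum_a\bar\theta_a\chi_a,\quad z_i=\sum_a\bar\chi_aA_{ai},\quad z_i'=\sum_a\overline{A_{ai}}\chi_a,\]
where $a$ runs over the basis of $S_x\cap v^\perp$ in the first two sums and over that of $S_x^\perp$ in the last two. Let $z=\sum v_iz_i$ and $z'=\sum\bar v_iz_i'$. All these elements are even, so they commute. By (\ref{curv}), the exponential computing $\det\Theta_{p^*F/\ell}$ is
\[\exp\Bigl(\sum\bar\chi_a(\Theta_F)_{ac}\chi_c\Bigr)\,\exp\bigl((y+z)(y'+z')\bigr).\]

Only terms containing every $\theta_a$ and every $\bar\theta_a$ contribute to the fibre integral. These are the multiples of $(yy')^{s-1}$. That element already contains all the variables indexed by $S_x\cap v^\perp$. So in the first exponent we need only keep the part $R$ indexed by $S_x^\perp$, which does not depend on $v$. The contributing terms are therefore
\[\frac{(yy')^{s-1}}{(s-1)!}\;e^R\;\sum_{j\geq0}\frac{(s-1+j)!}{(s-1)!\,(j!)^2}\,(zz')^j.\]

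The first factor gives the top Chern form of the tautological quotient bundle of $\pp^{s-1}$, which is the invariant volume form of mass one. It remains to average over $v$. The mean of $|v_1|^{2j}$ over the unit sphere is $j!(s-1)!/(s-1+j)!$. By unitary invariance and polarization, the mean of $(zz')^j$ is this number times $(\sum_iz_iz_i')^j$. We are left with
\[\exp\Bigl(R+\sum_iz_iz_i'\Bigr),\]
and by (\ref{curv}) this is the exponential computing $\det\Theta_{F/S}$.
\end{proof}

\subsection{Subbundles}

\begin{prop}\label{key}
Let $F$ be a hermitian vector bundle on an integral arithmetic scheme $V$, let $S\subset F$ be a non-zero subbundle, and let $p:\pp(S)\to V$ be the projection. Then
\[p_*\bigl(\hctop(p^*F/\ell)\cap[\pp(S)]\bigr)=\hctop(F/S)\cap[V].\]
\end{prop}
\begin{proof}
Let $Q=F/S$. Omitting pullbacks from the notation, we have an exact sequence
\begin{equation}\label{seq}
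0\longrightarrow S/\ell\longrightarrow F/\ell\longrightarrow Q\longrightarrow0
\end{equation}
on $\pp(S)$. If $V$ is vertical, the claim follows from the Whitney formula. Otherwise we may assume that $V$ is regular, by Lemma~\ref{cap}. We have $p_*\hctop(S/\ell)=1$, because a class of codimension zero is determined by its underlying cycle. So by (\ref{whitney}) we have to show that $p_*\widetilde c=0$, where $\widetilde c$ is the Bott--Chern class of (\ref{seq}).

We use the description of Bott--Chern classes in \cite{GS2}, Section~1.2. Let $t$ be the coordinate on $\pp^1$, and let $\sigma$ be a section of $\OO(1)$ vanishing at $\infty$. On $V(\cc)\times\pp^1(\cc)$ let $\widetilde F$ be the quotient of $F\oplus S(1)$ by $S$, embedded by $v\mapsto(v,v\otimes\sigma)$. There is an exact sequence
\[0\longrightarrow S(1)\longrightarrow\widetilde F\longrightarrow Q\longrightarrow0,\]
and $\widetilde F$ restricts to $F$ at $0$ and to $S\oplus Q$ at $\infty$.

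Choose a metric on $\widetilde F$ which makes these two identifications isometric and which induces the given metric on $Q$ for every $t$. Such a metric exists locally. The conditions are convex conditions on the dual metric, so it exists globally by a partition of unity.

The bundle $\widetilde F/\ell(1)$ on $\pp(S)\times\pp^1=\pp(S(1))$ is the result of the same construction applied to (\ref{seq}). Hence, up to sign, $\widetilde c$ is represented by
\[\int_{\pp^1}\ctop\bigl(\widetilde F/\ell(1)\bigr)\log|t|^2.\]
By Lemma~\ref{forms}, applied to $S(1)\subset\widetilde F$, the image of this form under $p_*$ is $\int_{\pp^1}\ctop(Q)\log|t|^2$. This vanishes, since $\ctop(Q)$ is pulled back from $V(\cc)$.
\end{proof}

\begin{rmk}
The correction term in (\ref{whitney}) is not zero in general. For the tautological sequence on $\pp^1_\zz$ the left hand side vanishes, whereas $\hc_1(S)\hc_1(Q)$ has degree $-\frac12$.
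\end{rmk}

\subsection{Conic Cycles}

Let $F$ be a hermitian vector bundle of rank $r$ on an arithmetic scheme $X$. A {\em conic cycle} on $F$ is a linear combination of integral closed subschemes invariant under scalar multiplication.

A {\em linear family} in $F$ is a triple $(V,p,S)$, where $V$ is integral, $p:V\to X$ is projective, and $S$ is a subbundle of $p^*F$. The morphism from the total space of $S$ to $F$ is proper. We call the push-forward of the fundamental cycle of $S$ the {\em cycle of the family}. It is a conic cycle.

\begin{prop}\label{gysin}
There is a unique linear map $e_F$ from conic $k$-cycles on $F$ to $\hA_{k-r}(X)$ which sends the cycle of every linear family $(V,p,S)$ to
\begin{equation}\label{value}
p_*\bigl(\hctop(p^*F/S)\cap[V]\bigr).
\end{equation}
It lifts the intersection with the zero section of $F$.
\end{prop}
\begin{proof}
Every integral conic subscheme $Z$ is the cycle of a standard linear family. If $Z$ lies in the zero section, take $V=Z$ and $S=0$. Otherwise take $V=\pp(Z)$ and $S=\ell$. This proves uniqueness, and we define $e_F(Z)$ by applying (\ref{value}) to the standard family.

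Let $(V,p,S)$ be any linear family and $Z$ the image of $S$ in $F$. If $S=0$, then (\ref{value}) equals $\deg(V/Z)\,e_F(Z)$ by Lemma~\ref{cap}. If $S\neq0$, Proposition~\ref{key} allows us to replace $(V,S)$ by $(\pp(S),\ell)$ in (\ref{value}). The morphism $\pp(S)\to\pp(Z)$ has the same degree as $S\to Z$, and the hermitian bundle $F/\ell$ is pulled back from $\pp(Z)$. So Lemma~\ref{cap} applies again.

The last claim holds because the ordinary intersection of $S$ with the zero section of $p^*F$ is $\ctop(p^*F/S)\cap[V]$.
\end{proof}

\begin{cor}\label{functorial}
Let $F$ be a hermitian vector bundle on $X$.
\begin{enumerate}
\item If $u:X'\to X$ is projective and $z$ is a conic cycle on $u^*F$, then $u_*e_{u^*F}(z)=e_F(u_*z)$.
\item If $\phi:F\to Q$ is a quotient bundle and $z$ is a conic cycle on $Q$, then $e_F(\phi^*z)=e_Q(z)$.
\end{enumerate}
\end{cor}
\begin{proof}
We may assume that $z$ is the cycle of a linear family $(V,p,S)$. In the first case $u_*z$ is the cycle of $(V,up,S)$. In the second case $\phi^*z$ is the cycle of $(V,p,\phi^{-1}S)$, and $p^*F/\phi^{-1}S$ is isometric to $p^*Q/S$.
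\end{proof}

Applying (2) to the projection $F\oplus\OO\to F$ we get
\begin{equation}\label{completion}
e_F(Z)=p_*\bigl(\hc_r((F\oplus\OO)/\ell)\cap[\pp(Z\oplus\OO)]\bigr),
\end{equation}
where $p:\pp(Z\oplus\OO)\to X$ is the projective completion of $Z$.

\section{Cycles in Coherent Sheaves}\label{sec:sheaves}

\subsection{Covers and Metrics}

Let $\fF$ be a coherent sheaf on an arithmetic scheme $X$. A {\em cover} of $\fF$ is an epimorphism $F\to\fF$ from a vector bundle of constant rank. Covers exist because $X$ is quasi-projective.

\begin{defn}
An {\em $n$-cycle in $\fF$} consists of a conic cycle $z_F$ of dimension $n+\rk F$ on every cover $F$, such that $\phi^*z_F=z_{F'}$ for every epimorphism of covers $\phi:F'\to F$.
\end{defn}

\begin{defn}
A {\em hermitian metric} on $\fF$ is a family $h$ of hermitian metrics on the fibres $\fF(x)$, $x\in X(\cc)$, which is the family of quotient metrics for some hermitian vector bundle $F$ covering $\fF$. Such an $F$ is called a {\em metric cover} of $(\fF,h)$.
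\end{defn}

\begin{lem}\label{anycover}
Every cover of $\fF$ admits a metric making it a metric cover of $(\fF,h)$.
\end{lem}
\begin{proof}
Let $F$ be a cover and $F'$ a metric cover. Choose a hermitian vector bundle $G$ and a map $d:G\to F$ with cokernel $\fF$, so that $\fF(x)^\vee$ is the kernel of $d(x)^\vee$. Locally on $X$ there is a map $\psi:F'\to F$ over $\fF$. The form
\[\xi\longmapsto\|\psi^\vee\xi\|^2+\|d^\vee\xi\|^2\]
on $F^\vee$ is smooth and positive definite, and it restricts to the dual of $h$ on every $\fF(x)^\vee$. Glue these forms by a partition of unity and average over complex conjugation.
\end{proof}

\subsection{Independence of the Cover}

\begin{them}\label{main}
Let $z$ be an $n$-cycle in $\fF$ and $h$ a hermitian metric on $\fF$. Then the class
\[e_h(z)=e_F(z_F)\in\hA_n(X)\]
is the same for all metric covers $F$ of $(\fF,h)$.
\end{them}
\begin{proof}
Let $F_1$ and $F_2$ be metric covers. Choose a vector bundle $F$ with an epimorphism onto $F_1\times_\fF F_2$. We do not put a metric on $F$. The projections $\phi_i:F\to F_i$ are epimorphisms of covers, so $\phi_1^*z_{F_1}=\phi_2^*z_{F_2}$. Preimages of integral subschemes under $\phi_i$ are integral. So it suffices to prove that
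\[e_{F_1}(Z_1)=e_{F_2}(Z_2)\]
whenever $Z_i\subset F_i$ are integral conic subschemes with the same preimage $Z$ in $F$.

The schemes $Z$, $Z_1$ and $Z_2$ have the same image $W$ in $X$. It is closed, being the intersection of $Z$ with the zero section. We give it the reduced structure and call its generic point $\eta$. The fibre $Z_\eta$ is invariant under translation by the kernels of $\phi_1(\eta)$ and $\phi_2(\eta)$. The map
\[F(\eta)\longrightarrow F_1(\eta)\times_{\fF(\eta)}F_2(\eta)\]
is surjective, so these two kernels span the kernel of $F(\eta)\to\fF(\eta)$. Hence there is an integral cone $T_\eta$ in the vector space $\fF(\eta)$ whose preimage in $F_i(\eta)$ is $(Z_i)_\eta$, for $i=1,2$.

The quotient $F(\eta)\to\fF(\eta)$ is a point of a Grassmann bundle of $F|W$. Let $V$ be its closure and $\nu:V\to X$ the projection, which is projective and birational onto $W$. Let $Q$ be the tautological quotient bundle on $V$. Since $Q$ is torsion free, the map $\nu^*F\to Q$ factors through an epimorphism $\nu^*\fF\to Q$. This is an isomorphism over a dense open subscheme $U$ of $V$.

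Thus $Q$ is a quotient bundle of both $\nu^*F_1$ and $\nu^*F_2$, and it receives a smooth metric from each of them. Over $U(\cc)$ both metrics are the pullback of $h$. By continuity they agree on all of $V(\cc)$.

Let $T$ be the closure of $T_\eta$ in $Q$. Its preimage in $\nu^*F_i$ is integral and maps birationally onto $Z_i$. By Corollary~\ref{functorial} we get
\[e_{F_i}(Z_i)=\nu_*e_Q(T)\]
for $i=1$ and for $i=2$.
\end{proof}

\section{Obstruction Theories and Arithmetic Classes}\label{sec:virtual}

\subsection{The Arithmetic Virtual Class}

We recall what we need from \cite{BF}. The constructions are stated there over a field; for Dedekind bases see \cite{Po}. Let $X$ be an arithmetic scheme and $L_X$ its cotangent complex over $\zz$. A {\em perfect obstruction theory} is a morphism $E\to L_X$ in the derived category, where $E$ is locally a complex of vector bundles in degrees $-1$ and $0$, which is bijective on $h^0$ and surjective on $h^{-1}$. Its {\em obstruction sheaf} is $\Ob=h^1(E^\vee)$.

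If $X$ is a closed subscheme of a smooth $\zz$-scheme $M$, the intrinsic normal cone of $X$ is the quotient stack $\mathfrak C_X=[C_{X/M}/T_M|X]$. With our conventions it has pure dimension one. The obstruction theory embeds it as a closed substack of $\mathfrak E=h^1/h^0(E^\vee)$. Where $E^\vee=[E_0\to E_1]$, we have $\mathfrak E=[E_1/E_0]$.

Let $F$ be a cover of $\Ob$. Locally the map $F\to\Ob$ lifts to $E_1$. Then $F\oplus E_0\to E_1$ is surjective, so the induced morphism $F\to\mathfrak E$ is smooth, of relative dimension $\rk E+\rk F$. Two lifts differ locally by a map to $E_0$. So the preimages of $\mathfrak C_X$ glue to a closed subcone $C_F\subset F$ (see \cite{Be}, Section~2). It has pure dimension $n+\rk F$, where
\[n=1+\rk E,\]
and we assume this number to be constant. The cones $C_F$ are compatible with epimorphisms of covers. Their fundamental cycles therefore form an $n$-cycle $z(E)$ in $\Ob$. Intersecting $C_F$ with the zero section gives the virtual fundamental class $[X,E]\in A_n(X)$.

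\begin{defn}
Let $h$ be a hermitian metric on $\Ob$. The {\em arithmetic virtual fundamental class} is
\[[X,E,h]=e_h(z(E))\in\hA_n(X).\]
Its curvature is called the {\em virtual Euler current}. If $X$ is projective and $L_1,\ldots,L_n$ are hermitian line bundles on $X$, the real number
\[\hdeg\bigl(\hc_1(L_1)\cdots\hc_1(L_n)\cap[X,E,h]\bigr)\]
is called the {\em virtual height} of $X$.
\end{defn}

By Theorem~\ref{main} these objects do not depend on the choice of a cover, a resolution of $E$, or an embedding of $X$.

\subsection{Basic Properties}

\begin{prop}[Underlying class]
The image of $[X,E,h]$ in $A_n(X)$ is $[X,E]$. In particular, the virtual Euler current represents the virtual fundamental class of $X(\cc)$, and changing $h$ changes $[X,E,h]$ by a class of the form $a(g)$.
\end{prop}
\begin{proof}
This is the last claim of Proposition~\ref{gysin}.
\end{proof}

\begin{prop}[Complete intersections]\label{lci}
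Assume that $X\to\Spec\zz$ is a local complete intersection morphism. Then the cokernel $G$ of $h^1(L_X^\vee)\to\Ob$ is a vector bundle of rank $\rk L_X-\rk E$, and
\[[X,E,h]=\hctop(G)\cap[X].\]
In particular, $[X,L_X,h]=[X]$ for every $h$. If $X$ is smooth, then $[X,E,h]=\hctop(\Ob)\cap[X]$.
\end{prop}
\begin{proof}
Both $E$ and $L_X$ are perfect of amplitude $[-1,0]$. By the conditions on $h^0$ and $h^{-1}$, the fibre of $E\to L_X$ is a vector bundle in degree $-1$, and this bundle is dual to $G$. Locally the resulting triangle splits. Then $\mathfrak E=h^1/h^0(L_X^\vee)\times G$, and $\mathfrak C_X$ is the first factor, because the normal cone of a regular immersion is its normal bundle. So for a metric cover $F$ the cone $C_F$ is the kernel of $F\to G$. Now apply Proposition~\ref{gysin} over each component of $X$.
\end{proof}

\begin{prop}[Finitely many solutions]\label{finite}
Assume that $X$ is projective, that $\rk E=0$, and that $X_\qq$ is finite. Then the virtual height with respect to a hermitian line bundle $L$ does not depend on $h$. It is the sum of the heights of the closures of the points of $X_\qq$, counted with their lengths, and of
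\[\sum_pN_p\log p.\]
Here $N_p$ is the degree of $L$ on the contribution to $[X,E]$ of the components of $C_F$ lying over the prime $p$.
\end{prop}
\begin{proof}
Let $x\in X_\qq$ have embedding dimension $e$. Then $h^0(E\otimes k(x))$ and $h^{-1}(E\otimes k(x))$ both have dimension $e$, so $X_\qq$ is cut out near $x$ by $e$ equations in $e$ variables. It is thus a local complete intersection. As in the proof of Proposition~\ref{lci}, we get $C_F=F$ over $X_\qq$. So the horizontal components of $C_F$ contribute the closure of the fundamental cycle of $X_\qq$. On the vertical components the metrics play no role.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Zero Schemes}

Let $V$ be an integral arithmetic scheme which is smooth over $\zz$. Let $F$ be a hermitian vector bundle of rank $r$ on $V$, let $s$ be a non-zero section, and let $i:X\to V$ be its zero scheme. The complex $E=[F^\vee|X\to\Omega_V|X]$ is a perfect obstruction theory for $X$. Its obstruction sheaf is the cokernel of $ds:T_V|X\to F|X$. Let $h$ be the quotient metric.

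Let $\widetilde V$ be the blow-up of $V$ along $X$, with exceptional divisor $D$. The section $s$ makes $L=\OO(D)$ a subbundle of the pullback of $F$. Choose a regular alteration $V'\to\widetilde V$, let $\nu:V'\to V$ be the composition, and let $\widetilde c$ be the Bott--Chern class of $0\to L\to F\to F/L\to0$ on $V'$. Set
\[g_s=\frac1{\deg\nu}\,\nu_*\bigl(-\log\|s\|^2\,c_{r-1}(F/L)-\widetilde c\,\bigr).\]

\begin{prop}
We have
\[\hc_r(F)\cap[V]=i_*[X,E,h]+a(g_s).\]
\end{prop}
\begin{proof}
The bundle $F|X$ is a metric cover of $\Ob$, and the corresponding cone is $C_{X/V}$. This cone has pure dimension $\dim V$, so none of its components lies in the zero section. Its projectivization is $D$, with $\ell=L|D$. Hence $[X,E,h]$ is the push-forward of $\hc_{r-1}(F/L)\cap[D]$.

On $V'$ we have $\hc_r(F)=\hc_1(L)\hc_{r-1}(F/L)-a(\widetilde c)$ by (\ref{whitney}). The canonical section of $L$ has divisor $D$ and norm $\|s\|$. So the claim follows from Lemma~\ref{cap}.
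\end{proof}

If $s$ is a regular section, then $[X,E,h]=[X]$ by Proposition~\ref{lci}, and $g_s$ is a Green current for $X$; compare \cite{BGS}. For a general section, the identity between the curvatures of the two sides is a formula of the type proved in \cite{An}. What Theorem~\ref{main} adds is that the term supported on $X$ sees the metric of $F$ only through the cokernel of $ds$.

\subsection{Symmetric Obstruction Theories}

Assume that $E$ is symmetric, in other words that we are given an isomorphism $\vartheta:E\to E^\vee[1]$ with $\vartheta^\vee[1]=\vartheta$. This is the situation of Donaldson--Thomas theory on Calabi--Yau threefolds. Then $\rk E=0$ and $\Ob=\Omega_X$. Embed $X$ as a closed subscheme of a smooth arithmetic scheme $M$, and let $h$ be induced by a hermitian metric on $M(\cc)$.

Let $C_1,\ldots,C_k$ be the irreducible components of the normal cone of $X_\cc$ in $M_\cc$. Let $m_i$ be the multiplicity of $C_i$ and $W_i$ its image in $X_\cc$. Let $W_i^\circ$ be the smooth locus of $W_i$, with the induced metric.

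\begin{prop}
The virtual Euler current is the measure
\[\varphi\longmapsto\sum_i(-1)^{\dim W_i}\,m_i\int_{W_i^\circ}\varphi\;\ctop(T_{W_i^\circ}).\]
In particular, it is the same for all symmetric obstruction theories on $X$.
\end{prop}
\begin{proof}
Use the metric cover $F=\Omega_M|X$. Behrend proves in \cite{Be}, Section~4, that the fundamental cycle of $(C_F)_\cc$ is $\sum m_i[N_i]$, where $N_i$ is the closure of the conormal bundle of $W_i^\circ$ in $M_\cc$.

So if $Z$ is a horizontal component of $C_F$, with image $W$, the fibre of $Z$ over the generic point of $W$ is the conormal space of $W$. Hence $Z$ is the cycle of a linear family $(V,p,S)$, where $V$ is the Nash blow-up of $W$. Over the smooth locus of $W(\cc)$ the hermitian bundle $p^*F/S$ is the cotangent bundle. The curvature of $e_F(Z)$ is $p_*(\ctop(p^*F/S)\wedge\delta_V)$, and the preimage of the singular locus has measure zero in $V(\cc)$.
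\end{proof}

If $X$ is projective, the total mass of this measure is the degree of the virtual class of $X_\cc$. By the main theorem of \cite{Be} this is the Euler characteristic of $X_\cc$ weighted by the Behrend function. So the proposition is a local form of that theorem. For curvature measures of singular varieties see \cite{Fu}.

\section{Families}\label{sec:families}

\subsection{Relative Classes}

Let $X\to Y$ be a morphism of arithmetic schemes, with $Y$ integral, and let $E\to L_{X/Y}$ be a perfect relative obstruction theory. The relative intrinsic normal cone has pure dimension $\dim Y$. So the construction of Section~\ref{sec:virtual} gives a cycle in $\Ob$, and for every metric $h$ on $\Ob$ a class
\[[X,E,h]\in\hA_{\dim Y+\rk E}(X).\]
If $Y'\to Y$ is a morphism of integral arithmetic schemes and $u:X'\to X$ is its base change, then $u^*E$ is a perfect obstruction theory for $X'$ over $Y'$. Its obstruction sheaf $u^*\Ob$ carries the metric $u^*h$.

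\begin{prop}[Push-forward]\label{push}
If $Y'\to Y$ is projective, surjective and generically finite of degree $e$, then
\[u_*[X',u^*E,u^*h]=e\,[X,E,h].\]
\end{prop}
\begin{proof}
Embed $X$ into a smooth $Y$-scheme $M$, and let $M'=M\times_YY'$. The fundamental cycle of $C_{X'/M'}$ pushes forward to $e$ times that of $C_{X/M}$ (see the proof of \cite{Ful}, Proposition~4.2). An equality of cycles may be checked on a smooth cover, so the same is true for $C_{u^*F}$ and $C_F$. Now use Corollary~\ref{functorial}.
\end{proof}

\subsection{Variation of the Virtual Height}

Let $B$ be a regular, integral, projective and flat $\zz$-scheme of dimension two. Let $\pi:X\to B$ be projective, with a perfect relative obstruction theory $E$ of rank $n-1$, where $n\geq0$. Fix a metric $h$ on $\Ob$ and hermitian line bundles $L_1,\ldots,L_n$ on $X$.

A point $b$ of $B$ with values in a number field $K$ extends to a morphism $b:\Spec\OO_K\to B$. This is a local complete intersection morphism, so it has Gysin maps $b^!$. We denote base change along $b$ by a subscript. Let $\hgt(b)$ be the virtual height of $X_b$, relative to $\Spec\OO_K$, divided by $[K:\qq]$. By Proposition~\ref{push} this is a function on $B(\overline\qq)$.

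For a divisor $D$ on $B$ whose support does not contain $b$, let $(b\cdot D)$ be the arithmetic degree of the zero-cycle $b^*D$. If $D$ is vertical, then $(b\cdot D)/[K:\qq]$ is bounded independently of $b$. If $x$ is a closed point of $B_\qq$, with closure $\bar x$, a Weil height attached to $x$ decomposes as
\[h_x(b)=m_x(b)+\frac{(b\cdot\bar x)}{[K:\qq]}.\]
The {\em proximity function} $m_x$ is the sum of the local heights at the archimedean places.

We need two invariants of the family, neither of which involves the metrics. The first is the divisor class
\[\Lambda=\pi_*\bigl(c_1(L_1)\cdots c_1(L_n)\cap[X,E]\bigr)\]
on $B_\qq$. To define the second, keep in this formula only the contribution of the components of $C_F$ whose image in $B$ is $\bar x$. The result is a well-defined multiple $\kappa_x\,x$ of $x$. Let $\Sigma$ be the finite set of points $x$ for which there is such a component.

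\begin{them}\label{variation}
Let $h_\Lambda$ be a Weil height attached to $\Lambda$. For all $b\in B(\overline\qq)$ outside $\Sigma$ we have
\[\hgt(b)=h_\Lambda(b)-\sum_{x\in\Sigma}\kappa_x\,m_x(b)+O(1),\]
where the bound does not depend on $b$ or on its degree.
\end{them}

For the proof, embed $X$ into a smooth $B$-scheme $M$, with ideal sheaf $I$. Since $X$ is quasi-projective, we may represent $E$ by a complex of vector bundles $[E^{-1}\to E^0]$ whose map to $[I/I^2\to\Omega_{M/B}|X]$ is a morphism of complexes. By Lemma~\ref{anycover} we may use the dual $F$ of $E^{-1}$ as a metric cover. Let $r$ be its rank, let $C=C_F$, and let $C'\subset C_b$ be the corresponding cone for $X_b$. The following lemma goes back to Vistoli \cite{Vi}. We include the argument because we need it over $\zz$.

\begin{lem}\label{vistoli}
We have $b^![C]=[C']$ in $A_*(C_b)$.
\end{lem}
\begin{proof}
The scheme $C_{X/M}\times_X(E^0)^\vee$ is a torsor over $C$ under the vector bundle $T_{M/B}$, and similarly for $C'$. Pullback along such a torsor is bijective on Chow groups. So it is enough to prove that $b^![C_{X/M}]=[C_{X_b/M_b}]$.

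Let $N\to\pp^1$ be the deformation of $M$ to the normal cone of $X$, with special fibre over $\infty$. Let $N'\subset N_b$ be the deformation of $M_b$ to the normal cone of $X_b$. The class $b^![N]-[N']$ vanishes away from $\infty$. So it comes from the fibre over $\infty$, and it is killed by intersection with this fibre. That intersection commutes with $b^!$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{variation}]
Let $d=n+r$. Let $P=\pp(C\oplus\OO)$, which has pure dimension $d+1$, and let
\[\alpha=\hc_1(L_1)\cdots\hc_1(L_n)\,\hc_r\bigl((F\oplus\OO)/\ell\bigr).\]
By (\ref{completion}) we have $[K:\qq]\hgt(b)=\hdeg(\alpha\cap[\pp(C'\oplus\OO)])$.

The components of $P$ which dominate $B$ are flat over the curve $B_\qq$, and $b$ lies outside $\Sigma$. So the generic fibre of $P_b$ has dimension at most $d-1$. Every integral subscheme of $P_b$ of dimension $d+1$ is therefore vertical. It follows that $Z\mapsto\hdeg(\alpha\cap[Z])$ is well defined on the ordinary Chow group $A_d(P_b)$.

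By Lemma~\ref{vistoli}, the class $b^![P]-[\pp(C'\oplus\OO)]$ is represented by a cycle on the divisor at infinity $\pp(C_b)$. This cycle is vertical for reasons of dimension. Along $\pp(C_b)$ the bundle $(F\oplus\OO)/\ell$ has a nowhere vanishing section, so $\alpha$ has degree zero on the cycle. We conclude that
\[[K:\qq]\hgt(b)=\hdeg\bigl(\alpha\cap b^![P]\bigr).\]
We evaluate the right hand side separately for each component $W$ of $P$. Let $\Lambda_W$ be the ordinary divisor class $\pi_*(\alpha\cap[W])$.

First assume that $W$ does not dominate $B$. Then $\Lambda_W$ is a well-defined divisor supported on the image of $W$, and $W_b$ has empty generic fibre. Gysin maps commute with Chern classes and with push-forward, so
\[\hdeg\bigl(\alpha\cap b^![W]\bigr)=(b\cdot\Lambda_W).\]
The divisor $\Lambda_W$ is either vertical or a multiple of some $\bar x$. So together these components contribute
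\begin{equation}\label{nondominant}
\sum_{x\in\Sigma}\kappa_x\bigl(h_x(b)-m_x(b)\bigr)+O(1)
\end{equation}
to $\hgt(b)$.

Now assume that $W$ dominates $B$. We claim that
\begin{equation}\label{dominant}
\frac{\hdeg\bigl(\alpha\cap b^![W]\bigr)}{[K:\qq]}=h_{\Lambda_W}(b)+O(1).
\end{equation}
Neither side changes if we replace $W$ by a projective birational model. So we may assume that $W_\qq$ is smooth and that $(F\oplus\OO)/\ell$ has a complete flag on $W$. Then
\[\alpha=\hc_1(N_1)\cdots\hc_1(N_d)+a(\eta)\]
for hermitian line bundles $N_j$ and a smooth form $\eta$, and this remains true on every subscheme of $W$. By flattening \cite{RG} and resolution of surfaces \cite{Li}, we may also assume that $W\to B$ factors as a flat morphism $\rho:W\to B'$ followed by a projective birational morphism $\beta:B'\to B$, with $B'$ regular. Note that $B'_\qq=B_\qq$.

Let $N=\langle N_1,\ldots,N_d\rangle$ be the Deligne pairing along $\rho$ (see \cite{El} and \cite{Zh}, Section~1). This is a line bundle on $B'$, compatible with base change, whose class on $B_\qq$ is $\Lambda_W$. Its natural metric is continuous \cite{Mo2}. Let $b':\Spec\OO_K\to B'$ be the lift of $b$. Then
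\[b^![B']=[b']+\varepsilon,\qquad b^![W]=\rho^*[b']+\rho^*\varepsilon,\]
where $\varepsilon$ is a combination of vertical curves contracted by $\beta$.

The degree of $\alpha$ on $\rho^*[b']$ is the sum of $\hdeg\,b'^*N$ and of half the integrals of $\eta$ over the fibres of $W(\cc)$ at the $[K:\qq]$ complex points of $b$. The fibres all have the same volume for a K\"ahler metric on $W(\cc)$, so these integrals are uniformly bounded. After division by $[K:\qq]$ we obtain $h_{\Lambda_W}(b)+O(1)$.

The degree of $\alpha$ on $\rho^*\varepsilon$ is $\hdeg(c_1(N)\cap\varepsilon)$. Since $B$ is regular, we can write $N=\beta^*N_0\otimes\OO(\Delta)$, where the divisor $\Delta$ is contracted by $\beta$. The bundle $\beta^*N_0$ has degree zero on $\varepsilon$. The intersection of $\Delta$ with $b^![B']$ is $b^![\Delta]$, which has degree zero because $\beta_*[\Delta]=0$. Hence
\[\hdeg\bigl(c_1(N)\cap\varepsilon\bigr)=-(b'\cdot\Delta).\]
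This is $O([K:\qq])$, because $\Delta$ is vertical and does not depend on $b$. So (\ref{dominant}) holds.

Finally, $\Lambda$ is the sum of $\sum\kappa_x\,x$ and of the classes $\Lambda_W$ of the dominant components, counted with their multiplicities. Adding (\ref{nondominant}) and (\ref{dominant}) gives the theorem.
\end{proof}

\begin{numex}
The proximity term cannot be removed by defining the class differently. Let $B=\pp^1_\zz$, with coordinates $(u:v)$. Let $X\subset\pp^1\times B$ be the zero scheme of $v$, with the obstruction theory given by this equation, and let $L_1=\OO_{\pp^1}(1)$. If $b=(u:v)$ with coprime integers $u$ and $v\neq0$, then $X_b$ is the projective line over $\zz/v$. This is a complete intersection of the expected dimension. So any theory which gives such a scheme its fundamental class has
\[\hgt(b)=\log|v|.\]
This is not a Weil height. It equals $h_x(b)-m_x(b)$ for $x=(1:0)$.
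\end{numex}

\begin{numex}
Consider a pencil of quintic threefolds with integer coefficients, parametrized by $B=\pp^1_\zz$. Let $G$ be the Grassmannian of lines in $\pp^4$ and $S$ its tautological subbundle. The scheme $X\subset G\times B$ of lines on the members of the pencil is the zero scheme of a section of $\mathrm{Sym}^5S^\vee\otimes\OO_B(1)$. Let $L_1$ be the Pl\"ucker bundle. Writing $c_i=c_i(S^\vee)$, we have
\[\deg\Lambda=\int_Gc_1\,c_5(\mathrm{Sym}^5S^\vee)=\int_G5c_1^2\,(24c_1^4+308c_1^2c_2+259c_2^2)=4975.\]
So, outside $\Sigma$, the virtual height of the scheme of lines on the quintic with parameter $b$ is
\[4975\,h_{\OO(1)}(b)-\sum_{x\in\Sigma}\kappa_x\,m_x(b)+O(1).\]
If this quintic contains only finitely many lines, the virtual height is their total height together with contributions from the primes modulo which lines move, as in Proposition~\ref{finite}. The formula also holds for pencils all of whose members contain infinitely many lines.
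\end{numex}

\end{document}
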